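\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}

\newenvironment{enumerater}{\begin{enumerate}[\upshape (1)]}{\end{enumerate}}
\newcommand{\lgrp}{$\ell$-group}
\newcommand{\lrep}{$\ell$-rep\-re\-sentable}
\newcommand{\rrep}{real-rep\-re\-sentable}
\newcommand{\fring}{\textit{f}-ring}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{#1\mid#2\}}
\newcommand{\seq}[1]{\langle#1\rangle}
\newcommand{\sd}{\mathbin{\smallsetminus}}
\newcommand{\es}{\varnothing}
\newcommand{\eps}{\varepsilon}
\newcommand{\go}{\omega}
\newcommand{\gs}{\sigma}
\newcommand{\gl}{\lambda}
\newcommand{\gO}{\Omega}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\scL}{\mathscr{L}}
\newcommand{\vS}{\vec{S}}
\newcommand{\xell}{\boldsymbol{\ell}}
\newcommand{\xR}{\mathbf{R}}
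\newcommand{\xS}{\mathbf{S}}
\newcommand{\rr}{\mathrm{r}}
\newcommand{\Idlc}{\operatorname{Id}^{\ell}_{\mathrm{c}}}
\newcommand{\Idrc}{\operatorname{Id}^{\mathrm{r}}_{\mathrm{c}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cond}{Cond}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\PL}{PL}
\DeclareMathOperator{\coz}{coz}
\DeclareMathOperator{\Bad}{Bad}

\numberwithin{equation}{section}
\numberwithin{table}{section}
\theoremstyle{plain}
\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Universality of the spectrum problems]{The real spectrum problem and\\ the $\ell$-spectrum problem are universal}
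\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Real spectra of commutative unital rings and $\ell$-spectra of Abelian lattice-ordered groups with order-unit are completely normal spectral spaces. It is an old problem to decide which spaces arise in either way. We prove that both problems are as hard as their logical form permits. Let~$\cC$ be the class of all structures that can be expanded to a model of a given $\scL_{\go_1,\go}$ sentence.
\begin{enumerater}
\item One can attach functorially, to every structure~$M$, a spectral space of weight $\card M+\aleph_1$ which is a real spectrum if{f} $M\in\cC$.
\item The same holds for $\ell$-spectra, with weight $\card M+\aleph_2$.
\item The cardinals $\aleph_1$ and $\aleph_2$ are optimal.
\end{enumerater}
The results extend to spectral subspaces of spectra, and~(2) also extends to Archimedean groups with order-unit. It follows that, for either problem, a specific space of weight~$\aleph_2$ is representable if{f} the Continuum Hypothesis fails, and that non-representability reflects below a regular cardinal $\gl>\aleph_2$ if{f}~$\gl$ is supercompact.
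\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Write~$\xell$ for the class of $\ell$-spectra of Abelian lattice-ordered groups (\lgrp s) with order-unit, and~$\xR$ for the class of real spectra of commutative unital rings. The spectral subspaces of their members form the classes~$\xS\xell$ and~$\xS\xR$. The aim of this paper is to establish the boldface entries of Table~\ref{Tb:Spectra}, which describes those four classes in every weight.

\begin{table}[htb]
\begin{tabular}{c|ccc}
weight & $\leq\aleph_0$ & $\aleph_1$ & $\geq\aleph_2$\\ \hline
$\xell$ & CN & CN and CBD & \textbf{universal}\\
$\xS\xell$ & CN & CN & \textbf{universal}\\
$\xR$ & CN & \textbf{universal} & \textbf{universal}\\
$\xS\xR$ & CN & \textbf{universal} & \textbf{universal}
\end{tabular}
\medskip
\caption{The spectrum problems}\label{Tb:Spectra}
\end{table}

Here CN (complete normality) and CBD (countably based differences) are conditions on the lattice of compact open subsets, recalled in Section~\ref{S:Basic}. To explain the word ``universal'', call a class of structures \emph{projective} if it consists of the structures that can be expanded to a model of a given $\scL_{\go_1,\go}$ sentence. Examples are the graphs of countable chromatic number, the pairs of isomorphic graphs, and every class defined in existential second-order logic. The Stone duals of each of our four classes form a projective class, essentially by definition. We prove that every projective class reduces to each of them.

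\begin{main}
For every projective class~$\cC$ there are functors~$\Delta_\ell$ and~$\Delta_\rr$, from structures to completely normal bounded distributive lattices \textup(with embeddings as morphisms\textup), that preserve directed colimits and satisfy the following for every structure~$M$.
\begin{enumerater}
\item $\card\Delta_\ell(M)=\card M+\aleph_2$ and $\card\Delta_\rr(M)=\card M+\aleph_1$.
\item If $M\in\cC$, then $\Spec\Delta_\ell(M)$ is the $\ell$-spectrum of an Archimedean \lgrp\ with order-unit, and $\Spec\Delta_\rr(M)$ is a real spectrum.
\item If $M\notin\cC$, then $\Spec\Delta_\ell(M)\notin\xS\xell$ and $\Spec\Delta_\rr(M)\notin\xS\xR$.
\end{enumerater}
\end{main}

Thus any criterion for being a real spectrum, in a given uncountable weight, yields a criterion for every projective property of structures of that size. The same goes for $\ell$-spectra from~$\aleph_2$ on. No set-theoretical hypothesis beyond ZFC is used.

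The background is as follows. Hochster~\cite{Hoch} proved that the Zariski spectra of commutative unital rings are exactly the spectral spaces. The search for an analogue for real spectra led to Delzell and Madden's counterexample~\cite{DM}. For \lgrp s, the question is Mundici's MV-spectrum Problem \cite[Problem~2]{Mun}, whose Archimedean version goes back to Mart\'{\i}nez \cite[Question~II]{Mart}. The closest earlier results are these.
\begin{itemize}
\item Wehrung~\cite{RS} determined all containments between our four classes.
\item The first column of Table~\ref{Tb:Spectra} is due to Wehrung \cite{MV1,RAlg}. The two characterizations in the second column are due to Plo\v{s}\v{c}ica and Wehrung \cite{PW1,PW2}.
\item For every cardinal~$\gl$, there is no $\scL_{\infty,\gl}$ axiomatization of the Stone duals of real spectra (Mellor and Tressl~\cite{MT}) or of $\ell$-spectra (Wehrung \cite{Ceva,NonElt}). The latter class is not co-projective either (Wehrung~\cite{AccProj}).
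\item Plo\v{s}\v{c}ica~\cite{Plo} found a further obstruction for $\ell$-spectra in weight $(2^{\aleph_0})^+$. Di~Nola and Lenzi~\cite{DL} gave a second-order description of $\ell$-spectra.
\end{itemize}

The negative results above rule out particular kinds of solutions, whereas the Main Theorem determines the complexity of the problems exactly. It has the following consequences, for both kinds of spectra.
\begin{itemize}
\item A specific space of weight~$\aleph_2$ is representable if{f} the Continuum Hypothesis fails (Corollary~\ref{C:CH}).
\item Representability is not invariant under $\scL_{\infty,\kappa}$-equivalence of lattices of cardinality exactly~$\kappa$, for every regular~$\kappa$ in the boldface range (Corollary~\ref{C:Equiv}). In particular, the characterization of~\cite{PW2} has no counterpart for real spectra. This also covers Archimedean \lgrp s with order-unit, a case left open in~\cite{PW2}.
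\item New obstructions appear in every cardinality above~$\aleph_2$ (Corollary~\ref{C:Incomp}).
\item The regular cardinals above~$\aleph_2$ below which non-representability reflects are exactly the supercompact cardinals (Corollary~\ref{C:Super}).
\end{itemize}

We first reduce membership in~$\cC$ to the existence of a thread in an inverse system of sets. We then convert the system to a lattice, from any representation of which a thread can be read off. Several ingredients are borrowed. Our lattices are variants of Gillibert and Wehrung's condensates~\cite{GW}, and the counting arguments descend from Kuratowski~\cite{Kur}. Section~\ref{S:ell} builds on two ideas from~\cite{Ceva}: the rigidity of Ceva configurations, and the fact that principal $\ell$-ideals cannot distinguish between generators that differ by a bounded factor. The comparison of a quotient with~$\aleph_1$ constants, in Section~\ref{S:real}, comes from~\cite{DM} and \cite[\S~6]{RS}. The device of forcing a function of many variables to be a coordinate projection is modeled on the long code tests of complexity theory~\cite{BGS}.

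\section{Basic concepts}\label{S:Basic}

All rings are commutative. For an Abelian \lgrp~$G$, we denote by~$\Idlc G$ the lattice of its principal $\ell$-ideals~$\seq{a}$. For a unital \fring~$A$, we denote by~$\Idrc A$ the lattice of its principal radical $\ell$-ideals, also written~$\seq{a}$. We have
\begin{align*}
\seq{a}\leq\seq{b}\text{ in }\Idlc G&\iff|a|\leq n|b|\text{ for some integer }n>0\,,\\
\seq{a}\leq\seq{b}\text{ in }\Idrc A&\iff|a|^n\leq c|b|\text{ for some integer }n>0\text{ and some }c\in A^+\,.
\end{align*}
In both cases $a\mapsto\seq{a}$ is a lattice homomorphism on the positive cone. In the second case, moreover, $\seq{ab}=\seq{a}\wedge\seq{b}$. Both constructions are functors.

A bounded distributive lattice~$D$ is \emph{\lrep} if $\Spec D\in\xell$, and \emph{\rrep} if $\Spec D\in\xR$. We use the following facts, for which see \cite[\S\S~3,~4]{RS}.
\begin{itemize}
\item $D$ is \lrep\ if{f} $D\cong\Idlc G$ for some Abelian \lgrp~$G$.
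\item $D$ is \rrep\ if{f} $D\cong\Idrc A$ for some unital \fring~$A$.
\item Spectral subspaces correspond to homomorphic images of lattices.
\end{itemize}

A distributive lattice with zero is \emph{completely normal} if for all $a,b$ there are $x,y$ with $a\leq b\vee x$, $b\leq a\vee y$, and $x\wedge y=0$. All lattices~$\Idlc G$ and~$\Idrc A$ have this property, which is preserved under finite products, directed unions, and addition of a new top element. The lattice has \emph{countably based differences} if each set $\setm{x}{a\leq b\vee x}$ has a countable coinitial subset. It is \emph{Cevian}~\cite{Ceva} if it has a binary operation~$\sd$ such that
\begin{equation}\label{Eq:Cev}
x\leq y\vee(x\sd y)\,,\quad(x\sd y)\wedge(y\sd x)=0\,,\quad x\sd z\leq(x\sd y)\vee(y\sd z)\,.
\end{equation}
Homomorphic images of Cevian lattices are Cevian (choose a preimage of each element). Each~$\Idlc G$ is Cevian: choose a generator $g_x\geq0$ of each~$x$ and set $x\sd y=\seq{(g_x-g_y)^+}$.

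\begin{lemma}\label{L:Point}
Let~$A$ be a unital \fring\ and let $\nu\colon\Idrc A\to\set{0,1}$ be a $0,1$-lattice homomorphism. Then $Q=\setm{a\in A}{\nu\seq{a}=0}$ is an $\ell$-ideal, $A/Q$ is a totally ordered domain, and $a+Q>0$ if{f} $\nu\seq{a^+}=1$.
\end{lemma}

\begin{proof}
Clearly~$Q$ is a proper $\ell$-ideal. Now use the equations $\seq{ab}=\seq{a}\wedge\seq{b}$ and $\seq{a^+}\wedge\seq{a^-}=0$.
\end{proof}

A \emph{structure} is a nonempty structure in a finite relational vocabulary. Lattices are viewed as structures by means of their ordering. A class~$\cC$ of structures, in a fixed vocabulary, is \emph{projective} if it is the class of reducts of the models of an $\scL_{\go_1,\go}$ sentence in a larger, countable, relational vocabulary. The following observation is the easy half of universality; compare~\cite{AccProj}.

\begin{proposition}
The \lrep\ lattices form a projective class. So do the \rrep\ lattices, and the homomorphic images of the lattices of either kind.
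\end{proposition}

\begin{proof}
There is an $\scL_{\go_1,\go}$ sentence stating that~$G$ is an Abelian \lgrp\ and that a given map $G\to D$ induces an isomorphism (resp., a surjective homomorphism) $\Idlc G\to D$. If~$D$ is infinite, the L\"owenheim-Skolem Theorem allows us to take $\card G=\card D$, so~$G$ may be carried by the set~$D$. The finite members of the class are described by a countable disjunction. The argument for \fring s is the same.
\end{proof}

We identify~$3$ with $\set{0,1,2}$, and we write~$K^{++}$ for the set of strictly positive elements of an ordered field~$K$.

\section{From projective classes to inverse systems}\label{S:Systems}

\begin{definition}
A \emph{system}~$\vS$ consists of a nonempty poset~$P$ (not assumed to be directed), nonempty sets~$S_v$ for $v\in P$, and maps $\pi_{v,w}\colon S_v\to S_w$ for $v\geq w$, satisfying the usual functoriality conditions. Its \emph{size} is $\sum_v\card S_v$. A \emph{thread} is a family $(s_v)\in\prod_vS_v$ such that $\pi_{v,w}(s_v)=s_w$ whenever $v\geq w$. An \emph{embedding} of systems is an order-embedding $v\mapsto v'$ of the posets, together with injections $S_v\to S'_{v'}$ that commute with the maps~$\pi_{v,w}$.
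\end{definition}

\begin{lemma}\label{L:Systems}
For every projective class~$\cC$ there is a functor $M\mapsto\vS(M)$, from structures to systems \textup(with embeddings as morphisms\textup), preserving directed colimits, such that $\vS(M)$ has a thread if{f} $M\in\cC$. The size of~$\vS(M)$ lies between $\card M$ and $\card M+\aleph_0$.
\end{lemma}

\begin{proof}
Let~$\varphi$ be a sentence defining~$\cC$, built from atomic formulas by means of~$\neg$, $\exists$, and nonempty countable disjunctions. It has countably many subformulas, each with finitely many free variables. Let~$X$ be the set of all sentences obtained by substituting elements of~$M$ for the free variables in an atomic formula or in a subformula of~$\varphi$.

A \emph{clause} is a nonempty subset of $X\times\set{0,1}$. A map $X\to\set{0,1}$ \emph{satisfies} a clause if its graph meets it. Consider the following clauses, where $\chi\in X$:
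\begin{itemize}
\item $\set{(\varphi,1)}$;
\item $\set{(\chi,i)}$, if~$\chi$ is atomic in the vocabulary of~$M$ (equality included) and~$i$ is its truth value in~$M$;
\item $\set{(\chi,0),(\psi,0)}$ and $\set{(\chi,1),(\psi,1)}$, if $\chi=\neg\psi$;
\item $\set{(\chi,0)}\cup(\Psi\times\set{1})$, and $\set{(\chi,1),(\psi,0)}$ for each $\psi\in\Psi$, if either $\chi=\bigvee\Psi$, or $\chi=\exists x\,\theta(x)$ and $\Psi=\setm{\theta(a)}{a\in M}$.
\end{itemize}
List them as $(S_c\mid c\in C)$, where the index~$c$ records the kind of the clause, the sentence~$\chi$, and (for the last kind) the sentence~$\psi$. By induction on formulas, the maps satisfying all those clauses are exactly the truth assignments of the expansions of~$M$ to models of~$\varphi$.

Let~$P$ be the disjoint union of~$X$, $C$, and $C\times X$, with the only strict relations $(c,\chi)>c$ and $(c,\chi)>\chi$. Set $S_\chi=\set{0,1}$ and
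\[
S_{(c,\chi)}=\setm{((\psi,j),i)\in S_c\times\set{0,1}}{\psi=\chi\Rightarrow j=i}\,,
\]
with the two projections as transition maps. All those sets are nonempty. A thread amounts to a map $X\to\set{0,1}$ together with a point of its graph in each clause. Hence a thread exists if{f} $M\in\cC$.

An embedding of structures acts injectively on sentences, on indices, and on each~$S_c$. Each of the elements involved mentions only finitely many members of~$M$. This gives the remaining statements.
\end{proof}

\section{Condensates over simplicial complexes}\label{S:Cond}

\begin{notation}
Let~$\vS$ be a system over~$P$ and let $d\in\set{1,2}$. A \emph{vertex} is a triple $(i,v,\xi)$ with $0\leq i\leq d$, $v\in P$, and $\xi<\go_i$; we call~$i$ its \emph{sort}. A \emph{face} is a set of vertices with pairwise distinct sorts, whose second coordinates form a chain in~$P$. The faces, including~$\es$, form a poset~$\Sigma_d$ under inclusion. Faces with two elements are called \emph{edges}.

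For a nonempty face~$\gs$, let~$v(\gs)$ be the least second coordinate of a member of~$\gs$, and set $S_\gs=S_{v(\gs)}$. For $\es\neq\gs\subseteq\rho$, set $\pi_\gs^\rho=\pi_{v(\gs),v(\rho)}\colon S_\gs\to S_\rho$. A thread yields elements $s_\gs=s_{v(\gs)}$ with $\pi_\gs^\rho(s_\gs)=s_\rho$. In subscripts we write~$p$ for~$\set{p}$.
\end{notation}

\begin{definition}
Let $\vec A=(A_\gs,f_\gs^\rho\mid\gs\subseteq\rho\text{ in }\Sigma_d)$ be a commutative diagram of algebras. A finite set~$F$ of vertices is a \emph{support} of $x\in\prod_\gs A_\gs$ if $x_\rho=f_{\rho\cap F}^\rho(x_{\rho\cap F})$ for every face~$\rho$. The \emph{condensate} $\Cond\vec A$ is the set of all elements that have a support.
\end{definition}

If~$F$ is a support of~$x$, then
\begin{equation}\label{Eq:Supp}
x_\rho=f_\gs^\rho(x_\gs)\quad\text{whenever }\gs\subseteq\rho\text{ and }(\rho\setminus\gs)\cap F=\es\,.
\end{equation}
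In particular, finite supersets of supports are supports, so $\Cond\vec A$ is a subalgebra of the product. In a condensate of lattices with zero, given a vertex~$p$ and $a\in A_p$, we denote by~$a^{(p)}$ the element with support~$\set{p}$ whose values at~$\es$ and~$\set{p}$ are~$0$ and~$a$.

\begin{lemma}\label{L:Cond}\hfill
\begin{enumerater}
\item $\Cond\vec A$ is a directed union of copies of the finite products $\prod_{\gs\subseteq F}A_\gs$.
\item For a diagram of Abelian \lgrp s, $\seq{x}\mapsto(\seq{x_\gs})_\gs$ defines an isomorphism $\Idlc\Cond\vec A\to\Cond\Idlc\vec A$. The same holds for unital \fring s and~$\Idrc$.
\item Suppose that a diagram~$\vec A$ is attached to each system, in such a way that embeddings of systems induce, functorially, embeddings $A_\gs\to A'_\gs$ commuting with the transition maps. Suppose also that directed colimits are preserved at each face. Then $\vS\mapsto\Cond\vec A$ is a functor that preserves embeddings and directed colimits.
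\end{enumerater}
\end{lemma}

\begin{proof}
An element with support~$F$ is determined by its values at the faces contained in~$F$, and those values are arbitrary. This proves~(1). Item~(2) follows, because~$\Idlc$ and~$\Idrc$ preserve nonempty finite products and directed colimits. For~(3), observe that a set of vertices of the smaller system is a face if{f} it is a face for the larger one. Hence, for each~$F$, the given maps embed the elements with support~$F$ of the first condensate into those of the second. These embeddings are compatible as~$F$ grows. The statement about colimits follows from~(1).
\end{proof}

\section{Encoding threads in $\ell$-spectra}\label{S:ell}

\subsection{Walls}
For a nonempty set~$S$, put
\[
\gO(S)=\setm{y\in(\QQ^{++})^S}{y_s\leq2y_t\text{ for all }s,t\in S}\,.
\]
Products and quotients of vectors are taken coordinatewise, and numbers are identified with constant vectors. The set~$\gO(S)$ is convex, contains~$1$, and is closed under inversion and under multiplication by positive rationals. Each of its members is bounded and bounded away from zero. Let~$\PL(S)$ be the $\QQ$-vector lattice of functions on~$\QQ^S$ generated by~$1$ and the coordinates.

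\begin{definition}
A \emph{wall} is a set $Z=\setm{y\in\gO(S)}{f(y)=0}$, with $f\in\PL(S)$, such that the set $Z(y)=\setm{\gl\in\QQ^{++}}{\gl y\in Z}$ has a largest element for every $y\in\gO(S)$. A wall is \emph{ruled by} $s\in S$ if it has the form $\setm{y\in\gO(S)}{y_s=c}$ with $c\in\QQ^{++}$.
\end{definition}

Clearly, a wall is ruled by at most one element.

\begin{lemma}\label{L:Walls}
Let $Z_0,Z_1,Z_2$ be walls in~$\gO(S)$. Suppose that whenever $y^0,y^1,y^2\in\gO(S)$ and $y^0y^1y^2=1$, any two of the three statements $y^i\in Z_i$ imply the third. Then $Z_0,Z_1,Z_2$ are ruled by a common element of~$S$.
\end{lemma}

\begin{proof}
Write $\gO=\gO(S)$. Suppose that $\gl<\gl'$ in~$Z_0(y)$, and let $\mu=\max Z_1(y^{-1})$. The constant $(\gl'\mu)^{-1}$ lies in~$Z_2$. Since $\gl y\in Z_0$, we get $\gl'\mu/\gl\in Z_1(y^{-1})$, contrary to the choice of~$\mu$. By symmetry, each~$Z_i(y)$ is a singleton $\set{\tau_i(y)}$.

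If $y^0y^1y^2=1$, then our assumption gives $\tau_0(y^0)\tau_1(y^1)\tau_2(y^2)=1$. The functions $\chi_i(y)=\tau_i(1)/\tau_i(y)$ satisfy the same equation, and $\chi_i(1)=1$. Thus $\chi_i(y)\chi_j(y^{-1})=1$ whenever $i\neq j$. It follows that the~$\chi_i$ are all equal to one function~$\chi$, and that
\begin{equation}\label{Eq:Mult}
\chi(yy')=\chi(y)\chi(y')\quad\text{whenever }y,y',yy'\in\gO\,.
\end{equation}
As $Z_i=\setm{y}{\chi(y)=\tau_i(1)}$, it remains to prove that~$\chi$ is a coordinate.

Let $f\in\PL(S)$ define~$Z_0$. There is a finite list of affine forms, in the coordinates from a nonempty finite set $E\subseteq S$, such that~$f$ agrees at each point with one of them. Given $y\in\gO$, the continuous function $\gl\mapsto f(\gl y)$ on~$\QQ^{++}$ vanishes exactly at $\tau=\tau_0(y)$. Some form $c-L$ from the list, with~$L$ linear, agrees with~$f$ at the points~$\gl y$ for a sequence of values $\gl\neq\tau$ converging to~$\tau$. Then $c=\tau L(y)\neq0$, whence $\chi(y)=\tau_0(1)L(y)/c$. Consequently, there are linear forms $L_1,\dots,L_m$ in the coordinates from~$E$ such that $\chi(y)\in\set{L_1(y),\dots,L_m(y)}$ for all $y\in\gO$.

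Set $k=\card E$. Choose a rational $\delta>0$ such that every~$y$ with $\|y-1\|_\infty\leq\delta$ satisfies $y^n\in\gO$ for $1\leq n\leq mk+1$. For such a~$y$, equation~\eqref{Eq:Mult} yields an index~$j$ with $\chi(y)^n=L_j(y^n)$ for $k+1$ values of~$n$. A nontrivial linear combination of at most $k+1$ exponential functions with distinct positive bases has at most~$k$ real zeros. Therefore,
\[
\chi(y)\in\setm{y_t}{t\in E}\quad\text{whenever }\|y-1\|_\infty\leq\delta\,.
\]
Fix~$y^*$ with $\|y^*-1\|_\infty\leq\delta/2$ and with pairwise distinct coordinates on~$E$. Let $\chi(y^*)=y^*_s$, where $s\in E$. If~$y$ is uniformly close to~$1$, then~$\chi(y)$ is close to~$1$, and $\chi(y)y^*_s=\chi(yy^*)=y_ty^*_t$ for some $t\in E$. This forces $t=s$. Hence $\chi(y)=y_s$ on a uniform neighborhood of~$1$.

Finally, let $y\in\gO$. The points $y^{(j)}=1+\frac jn(y-1)$, for $0\leq j\leq n$, lie in~$\gO$. For large~$n$, all quotients $y^{(j+1)}/y^{(j)}$ lie in that neighborhood. By~\eqref{Eq:Mult}, $\chi(y)=y_s$.
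\end{proof}

\subsection{The lattice $D_\ell(\vS)$}
Let~$\vS$ be a system. We work over~$\Sigma_2$ and read sorts modulo~$3$. Edges will be written $\set{p,q}$, in such a way that the sort of~$q$ is the successor of the sort of~$p$.

For a nonempty face~$\gs$, let~$T_\gs$ be the set of all families $(x_p\mid p\in\gs)$ with $x_p\in\gO(S_\gs)$ and $x_p\leq1$. Write~$x_{p,s}$ for the $s$-th coordinate of~$x_p$. Let~$T_\es$ be a singleton. Let~$B_\gs$ be the $\QQ$-vector lattice of functions on~$T_\gs$ generated by~$1$ and all
\[
x_{p,s}\,x_{q,t}/x_{p,t}\qquad(p,q\in\gs,\ s,t\in S_\gs)\,.
\]
These functions are bounded by~$2$, and for $p=q$ they reduce to the~$x_{p,s}$. For $\gs\subseteq\rho$, the map $T_\rho\to T_\gs$, $x\mapsto(x_p\circ\pi_\gs^\rho\mid p\in\gs)$, induces a unit-preserving homomorphism $f_\gs^\rho\colon B_\gs\to B_\rho$. We get a commutative diagram. Its condensate~$B$ is a vector lattice of bounded $\QQ$-valued functions, containing~$1$.

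Set $G_\es=\set{0}$. For $\gs\neq\es$ and $s\in S_\gs$, define a vector sublattice of~$B_\gs$ by
\[
G_{\gs,s}=\begin{cases}
\QQ x_{p,s}&\text{if }\gs=\set{p}\,,\\
\setm{x_{p,s}\,f(x_q/x_p)}{f\in\PL(S_\gs)}&\text{if }\gs=\set{p,q}\text{ is an edge}\,,\\
B_\gs&\text{if }\card\gs=3\,.
\end{cases}
\]
In the second case $G_{\gs,s}$ contains both~$x_{p,s}$ and~$x_{q,s}$. Hence
\begin{equation}\label{Eq:Gincl}
f_\gs^\rho[G_{\gs,s}]\subseteq G_{\rho,\pi_\gs^\rho(s)}\quad\text{whenever }\es\neq\gs\subseteq\rho\,.
\end{equation}
Since $1/2\leq x_{p,s}/x_{p,t}\leq2$, the sublattice $D_\gs=\setm{\seq{g}}{g\in G_{\gs,s}}$ of~$\Idlc B_\gs$ \emph{does not depend on~$s$}. By~\eqref{Eq:Gincl}, the~$D_\gs$, together with $D_\es=\set{0}$, form a subdiagram of $(\Idlc B_\gs)_\gs$. Lemma~\ref{L:Cond}(2) identifies its condensate~$D^\circ$ with a $0$-sublattice of~$\Idlc B$. Note that $1\notin D^\circ$.

\begin{notation}
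We denote by~$D_\ell(\vS)$ the lattice of all eventually constant $\go$-sequences in~$\Idlc B$ whose eventual value lies in $D^\circ\cup\set{1}$.
\end{notation}

\begin{theorem}\label{T:ell}
The following are equivalent:
\begin{enumerater}
\item $\vS$ has a thread;
\item $D_\ell(\vS)\cong\Idlc H$ for some Archimedean \lgrp~$H$ with order-unit;
\item $D_\ell(\vS)$ is Cevian.
\end{enumerater}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). Given a thread, the~$G_{\gs,s_\gs}$ and~$G_\es$ form a subdiagram of $(B_\gs)_\gs$, by~\eqref{Eq:Gincl}. Its condensate~$G$ is a vector sublattice of~$B$ with $\setm{\seq{g}}{g\in G}=D^\circ$. Let~$H$ be the group of all $h\in B^\go$ for which there are $m\in\ZZ$ and $g\in G$ such that
\[
h_n=m+2^{-n}g\quad\text{for all large }n\,.
\]
If $m\neq0$, then~$h_n$ eventually has the sign of~$m$ everywhere. Hence~$H$ is an $\ell$-subgroup of~$B^\go$. It is Archimedean, with order-unit~$1$.

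The sequence $(\seq{h_n})_n$ is eventually~$1$ if $m\neq0$, and eventually~$\seq{g}$ if $m=0$. All members of~$D_\ell(\vS)$ arise in this way. It remains to verify that if $\seq{h_n}\leq\seq{h'_n}$ for all~$n$, then $|h|\leq k|h'|$ for some~$k$. It is enough to find~$k$ that works for all large~$n$. Let~$h'$ be associated with $(m',g')$. If $m'\neq0$, then eventually $|h'_n|\geq1/2$, while~$h$ is bounded. If $m'=0$, then $m=0$ because $\seq{g'}\neq1$; so $\seq{g}\leq\seq{g'}$, and we are done again.

(2)$\Rightarrow$(3) was observed in Section~\ref{S:Basic}.

(3)$\Rightarrow$(1). Being a homomorphic image of~$D_\ell(\vS)$, the lattice $D^\circ\cup\set{1}$ has an operation satisfying~\eqref{Eq:Cev}. For each vertex~$p$ set $a_p=\seq{x_{p,s}}^{(p)}$, where $s\in S_p$ is arbitrary. For $p\neq q$ set $c_{p,q}=a_p\sd a_q$. As $a_q\nleq a_p$, we have $c_{q,p}\neq0$, thus $c_{p,q}\neq1$, that is, $c_{p,q}\in D^\circ$.

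Let $\gs=\set{p,q}$ be an edge. Choose a common support~$F_\gs$ of~$c_{p,q}$ and~$c_{q,p}$. Pick $s\in S_\gs$, and write the $\gs$-components of those two elements as $\seq{x_{p,s}f(x_q/x_p)}$ and $\seq{x_{p,s}g(x_q/x_p)}$, where $f,g\geq0$ in~$\PL(S_\gs)$. Every $y\in\gO(S_\gs)$ is the value of $x_q/x_p$ at some point of~$T_\gs$. So~\eqref{Eq:Cev} gives $n>0$ such that
\[
f(y)\wedge g(y)=0\,,\quad1\leq n(y_s+f(y))\,,\quad y_s\leq n(1+g(y))\qquad\text{for all }y\in\gO(S_\gs)\,.
\]
For fixed~$y$, the function $\gl\mapsto g(\gl y)$ is continuous and piecewise affine, with finitely many rational breakpoints. It is zero for small $\gl>0$ and positive for large~$\gl$, so it has a largest zero~$\gl_0$. Then $f(\gl y)=0$ for $\gl>\gl_0$, hence also for $\gl=\gl_0$. This shows that
\[
Z_\gs=\setm{y\in\gO(S_\gs)}{f(y)+g(y)=0}
\]
is a wall. Let~$r(\gs)$ be the element ruling~$Z_\gs$ if there is one, and a new symbol~$\bot$ otherwise.

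Say that a statement about $\xi\in\go\times\go_1\times\go_2$ holds \emph{almost everywhere} if for all but at most~$\aleph_1$ many~$\xi_2$, for all but countably many~$\xi_1$, for all but finitely many~$\xi_0$, it holds at~$\xi$. This defines a proper filter.

Fix pairwise comparable $v_0,v_1,v_2\in P$, and set
\[
p_i=(i,v_i,\xi_i)\,,\qquad\gs_i=\set{p_i,p_{i+1}}\,,\qquad\rho=\set{p_0,p_1,p_2}\,.
\]
Almost everywhere, $p_{i+2}\notin F_{\gs_i}$ for every~$i$. Indeed, the union of the~$F_{\gs_0}$ over all $(\xi_0,\xi_1)$ has at most~$\aleph_1$ elements; given~$\xi_2$, the union of the~$F_{\gs_2}$ over all~$\xi_0$ is countable; and given $(\xi_1,\xi_2)$, the set~$F_{\gs_1}$ is finite.

For such a~$\xi$, consider the walls $Z_i=\setm{y\in\gO(S_\rho)}{y\circ\pi_{\gs_i}^\rho\in Z_{\gs_i}}$. Suppose that $y^0y^1y^2=1$ in~$\gO(S_\rho)$. For a small rational $c>0$, the point $x=(c,cy^0,c/y^2)$ lies in~$T_\rho$, and $x_{p_{i+1}}/x_{p_i}=y^i$ for each~$i$. By~\eqref{Eq:Supp}, $y^i\in Z_i$ if{f} the $\rho$-components of both $c_{p_i,p_{i+1}}$ and $c_{p_{i+1},p_i}$ vanish at~$x$. By the last condition in~\eqref{Eq:Cev}, any two of those statements imply the third. So Lemma~\ref{L:Walls} applies. We conclude that, almost everywhere, there is $s\in S_\rho$ such that for each~$i$,
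\begin{equation}\label{Eq:Rule}
v(\gs_i)=v(\rho)\ \Rightarrow\ r(\gs_i)=s\,,\qquad
r(\gs_i)\neq\bot\ \Rightarrow\ \pi_{\gs_i}^\rho(r(\gs_i))=s\,.
\end{equation}

Take first $(v_0,v_1,v_2)=(v,v,v)$. Then $r(\gs_0)=r(\gs_1)=r(\gs_2)\in S_v$ almost everywhere. Fix a non-exceptional~$\xi_2$. Since~$r(\gs_1)$ does not depend on~$\xi_0$, the element~$r(\gs_2)$, which now depends only on~$\xi_0$, has an eventual value $s_v\in S_v$. Hence, for all but countably many~$\xi_1$, we have $r(\gs_0)=s_v$ for all but finitely many~$\xi_0$. As~$\gs_0$ does not depend on~$\xi_2$, it follows that $r(\gs_0)=s_v$ almost everywhere. The same then holds for~$r(\gs_1)$ and~$r(\gs_2)$.

Now let $v>w$. Applied to the triple $(v,v,w)$, \eqref{Eq:Rule} shows that the edge $\gs=\set{(2,w,\xi_2),(0,v,\xi_0)}$ satisfies $r(\gs)=\pi_{v,w}(s_v)$ almost everywhere. Applied to $(v,w,w)$, it shows that $r(\gs)=s_w$ almost everywhere. Therefore $(s_v)$ is a thread.
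\end{proof}

\section{Encoding threads in real spectra}\label{S:real}

In this section two sorts of vertices suffice. The part of the third sort is played by a chain of~$\aleph_1$ constants, by which the elements of a ring can be multiplied. We refer to~\cite{BCR} for real closed fields and semialgebraic sets.

\subsection{Long cuts and their colors}
Let~$\eps$ and~$z_{b,\xi}$, for $(b,\xi)\in\ZZ\times\go_1$, be indeterminates. Arrange them in a chain, with~$\eps$ first and the~$z_{b,\xi}$ in lexicographical order. Order the field that they generate over~$\QQ$ so that each indeterminate is positive, and smaller than every positive element of the field generated by the later ones. Let~$\LL$ be the real closure of this field. Let $\KK\subseteq\LL$ be the real closure of the subfield generated by~$\eps$ and the~$z_{k,\xi}$ with $k\in3$, and let~$I$ be the interval $[0,1]$ of~$\KK$. For finite $J\subseteq\go_1$, write~$z_{b,J}$ for the increasing tuple $(z_{b,\xi}\mid\xi\in J)$.

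The powers of~$\eps$ are coinitial in~$\LL^{++}$. Each element of~$\LL$ or~$\KK$ is definable from finitely many of the indeterminates in that field. By quantifier elimination, the indeterminates are \emph{indiscernible}: increasing tuples of them of equal length satisfy the same formulas.

For $e=(e_0,e_1)\in3\times3$, set $b(e)=20(3e_0+e_1)$, and define increasing maps $\theta_e^0,\theta_e^1\colon3\to\ZZ$ by
\[
\theta_e^0(k)=b(e)+(k-e_0)\,,\qquad\theta_e^1(l)=b(e)+3(l-e_1)\,.
\]
Then $\theta_e^i(e_i)=b(e)$, and
\begin{equation}\label{Eq:Theta}
\theta_e^0(k)=\theta_{e'}^1(l)\iff e=e'=(k,l)\,.
\end{equation}
Let $\iota_e^i\colon\KK\to\LL$ be the embedding that fixes~$\eps$ and sends each~$z_{k,\xi}$ to $z_{\theta_e^i(k),\xi}$. It is elementary. Thus, for every semialgebraic function~$f$ over~$\KK$, there is a semialgebraic function~$f'$ over~$\LL$ with $\iota_e^i\circ f=f'\circ\iota_e^i$.

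For nonempty $R\subseteq3\times3$, an \emph{$R$-function} is a map $I^2\to\LL$ of the form
\[
(t_0,t_1)\mapsto\varphi\bigl(\iota_e^i(t_i)\mid e\in R,\ i\in\set{0,1}\bigr)\,,
\]
where~$\varphi$ is semialgebraic over~$\LL$, not necessarily continuous.

\begin{definition}
A \emph{long cut} is a set $C=\setm{t\in\KK}{0<t<m_\xi\text{ for some }\xi}$, where $(m_\xi\mid\xi<\go_1)$ is strictly increasing in~$I$. An element $k\in3$ is a \emph{color} of~$C$ if there are a semialgebraic function $f\colon\KK^n\to\KK$ and $n$-element sets $J_\xi\subseteq\go_1\setminus\xi$, for $\xi<\go_1$, such that $\setm{f(z_{k,J_\xi})}{\delta\leq\xi<\go_1}$ is a cofinal subset of~$C$ for every $\delta<\go_1$.
\end{definition}

\begin{lemma}\label{L:Color}
Every long cut has a color.
\end{lemma}

\begin{proof}
Each~$m_\xi$ is definable from~$\eps$ and the~$z_{k,\alpha}$ with $k\in3$ and~$\alpha$ in a finite subset of~$\go_1$. By the $\Delta$-System Lemma, after passing to an uncountable subsequence we may assume that those subsets have the form $J\cup J_\xi$, where the~$J_\xi$ have equal size and $J<J_\xi<J_\eta$ elementwise for $\xi<\eta$. We may also assume that the defining formula is always the same. The~$J_\xi$ are then nonempty, so $\min J_\xi\geq\xi$. We get a function~$f$, definable from~$\eps$ and the~$z_{k,J}$, such that the elements
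\[
m(\xi_0,\xi_1,\xi_2)=f(z_{0,J_{\xi_0}},z_{1,J_{\xi_1}},z_{2,J_{\xi_2}})
\]
satisfy $m(\xi,\xi,\xi)=m_\xi$. By indiscernibility, whether $m(\vec\xi\,)<m(\vec\eta\,)$ depends only on the order relation between~$\xi_k$ and~$\eta_k$ for each~$k$. In particular, $m$ increases when all three arguments increase. So~$m$ increases along at least one step of the path
\[
(2,2,2),\quad(5,1,1),\quad(4,4,0),\quad(3,3,3)\,.
\]
Each step raises one argument and lowers the other two. Hence there is $k\in3$ such that~$m$ increases whenever the $k$-th argument is raised and the other two are lowered. Let~$m'_\xi$ be the value of~$m$ with $\xi+2$ in position~$k$ and~$0$ elsewhere. Then $m_{\xi+1}<m'_\xi<m_{\xi+3}$, and~$m'_\xi$ is the value at $z_{k,J_{\xi+2}}$ of a fixed semialgebraic function. Thus~$k$ is a color of the cut.
\end{proof}

\begin{lemma}\label{L:Orth}
Let~$k_i$ be a color of a long cut~$C_i$, for $i\in\set{0,1}$, and let~$g$ be an $R$-function. If $(k_0,k_1)\notin R$, then there are cofinal subsets $C'_i\subseteq C_i$ such that~$g$ vanishes either everywhere or nowhere on $C'_0\times C'_1$.
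\end{lemma}

\begin{proof}
Let~$f_i$ and~$J^i_\xi$ witness that~$k_i$ is a color of~$C_i$. By~\eqref{Eq:Theta}, the two sets $\Theta_i=\setm{\theta_e^i(k_i)}{e\in R}$ are disjoint. The statement
\[
g\bigl(f_0(z_{k_0,J^0_\xi}),f_1(z_{k_1,J^1_\eta})\bigr)=0
\]
is expressed in~$\LL$ by a fixed formula, evaluated at the tuples $z_{b,J^0_\xi}$ for $b\in\Theta_0$, the tuples $z_{b,J^1_\eta}$ for $b\in\Theta_1$, and finitely many fixed indeterminates. Let $\delta<\go_1$ exceed the ordinal indices of the latter. For $\xi,\eta\geq\delta$, the relative order of all those indeterminates does not depend on $(\xi,\eta)$. By indiscernibility, neither does the truth value of the statement.
\end{proof}

\subsection{Rings of small functions}
Let $O=\QQ[z_\xi\mid\xi<\go_1]$ be a polynomial ring. The embeddings $j_b\colon O\to\LL$, $z_\xi\mapsto z_{b,\xi}$, all induce the same total order on~$O$. Every element of~$O$ is bounded by an integer. The lattice $\Gamma=\Idrc O$ is a chain of cardinality~$\aleph_1$, in which the elements $\gamma_\xi=\seq{z_\xi}$ are nonzero and strictly increasing.

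A function~$f$ from a nonempty set~$T$ to~$\LL$ is \emph{small} if there is $n>0$ such that $|f|^n\leq\eps$ everywhere. A \emph{small ring} on~$T$ is a non-unital ring~$N$ of small functions, closed under absolute value. Preorder~$N$ by letting $f\preceq g$ if $|f|^n\leq|g|$ for some $n>0$. The equivalence classes~$[f]$ form a distributive lattice with zero. We denote by~$\Lambda(N)$ the result of placing the chain $\Gamma\setminus\set{0}$ above that lattice. It contains~$\Gamma$ as a $0,1$-sublattice.

For $a\in\Lambda(N)$, set $\coz a=\setm{t\in T}{f(t)\neq0}$ if $a=[f]$, and $\coz a=T$ if $a\in\Gamma\setminus\set{0}$. Then~$\coz$ is a $0,1$-lattice homomorphism to the powerset of~$T$.

A map $\beta\colon T\to\ZZ$ gives an embedding $j_\beta\colon O\to\LL^T$, defined by $j_\beta(z)(t)=j_{\beta(t)}(z)$. We call~$\beta$ \emph{admissible} for~$N$ if $j_\beta[O]\cdot N\subseteq N$.

\begin{lemma}\label{L:Ring}
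Let~$\beta$ be admissible for~$N$. Then $A=j_\beta[O]+N$ is a unital \fring\ in which every element is bounded by an integer. There is an isomorphism $\Idrc A\to\Lambda(N)$ sending $\seq{j_\beta(z)+f}$ to~$\seq{z}$ if $z\neq0$, and to~$[f]$ if $z=0$.
\end{lemma}

\begin{proof}
Let $z\neq0$. All powers of $|j_b(z)|/2$ exceed~$\eps$, so $|f|\leq|j_\beta(z)|/2$ for every $f\in N$. Hence $j_\beta(z)+f$ has the sign of~$z$ everywhere, and it differs from~$j_\beta(z)$ by a factor between~$1/2$ and~$2$. It follows that the $\QQ$-algebra~$A$ is closed under absolute value, so it is a sub-\fring\ of~$\LL^T$. Its elements are clearly bounded by integers.

Consequently, $\seq{a}\leq\seq{b}$ in~$\Idrc A$ if{f} $|a|^n\leq m|b|$ for some integers $m,n>0$. On~$j_\beta[O]$ this gives the ordering of~$\Gamma$. On~$N$ it gives~$\preceq$, since the factor~$m$ can be absorbed by raising~$n$. Finally, the first inequality of the proof yields $\seq{f}<\seq{j_\beta(z)}$ for all $f\in N$ and $z\neq0$.
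\end{proof}

\subsection{The lattice $D_\rr(\vS)$}
We attach two small rings to each nonempty set~$S$.
\begin{itemize}
\item $V(S)$ consists of the small functions $f\colon3^S\times I\to\KK$ that depend on only finitely many coordinates of the first argument, and for which each $f(y,\cdot)$ is continuous and semialgebraic.
\item $W(S)$ lives on the set of all $(R,r,t_0,t_1)$ with $\es\neq R\subseteq3\times3$, $r\in R^S$, and $t_0,t_1\in I$. It consists of the small functions~$f$ that depend on only finitely many coordinates of~$r$, and for which each $f(R,r,\cdot,\cdot)$ is an $R$-function.
\end{itemize}
Each $s\in S$ yields an admissible map for~$V(S)$, namely $(y,t)\mapsto y_s$, and one for~$W(S)$, namely $(R,r,t_0,t_1)\mapsto b(r_s)$. We denote both by~$\beta_s$. The two components of $r\in R^S$ are written $r^0,r^1\in3^S$.

Let~$\vS$ be a system. We work over~$\Sigma_1$. Set $N_p=V(S_p)$ for each vertex~$p$, and $N_\rho=W(S_\rho)$ for each edge~$\rho$. If $p\in\rho$ has sort~$i$ and $s\in S_\rho$, then the formula
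\begin{equation}\label{Eq:Psi}
(\psi_sf)(R,r,t_0,t_1)=\iota_{r_s}^i\bigl(f(r^i\circ\pi_p^\rho,\,t_i)\bigr)
\end{equation}
defines a ring homomorphism $\psi_s\colon N_p\to N_\rho$ that preserves absolute values.

\begin{lemma}\label{L:Indep}
The class $[\psi_sf]$ does not depend on~$s$.
\end{lemma}

\begin{proof}
Let~$x$ be a nonzero value of~$|f|$. Since $x\leq\eps^{1/n}$ for some~$n$ and the powers of~$\eps$ are coinitial, there is a rational $q>0$ with $\eps^{2q}<x\leq\eps^q$. Hence $\iota(x)^2\leq\eps^{2q}\leq\iota'(x)$ for any two embeddings $\iota,\iota'\colon\KK\to\LL$ fixing~$\eps$. It follows that $|\psi_sf|^2\leq|\psi_{s'}f|$ for all $s,s'$.
\end{proof}

Set $E_\es=\Gamma$ and $E_\gs=\Lambda(N_\gs)$ for $\gs\neq\es$. Let $E_\es\to E_\gs$ be the inclusion map. For $p\in\rho$, let $E_p\to E_\rho$ fix~$\Gamma$ and send~$[f]$ to~$[\psi_sf]$. This is a commutative diagram of bounded distributive lattices.

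\begin{notation}
We denote by~$D_\rr(\vS)$ the condensate of that diagram.
\end{notation}

\begin{theorem}\label{T:real}
The following are equivalent:
\begin{enumerater}
\item $\vS$ has a thread;
\item $D_\rr(\vS)$ is \rrep;
\item $D_\rr(\vS)$ is a homomorphic image of a \rrep\ lattice.
\end{enumerater}
\end{theorem}

\begin{proof}[Proof of \textup{(1)$\Rightarrow$(2)}]
Given a thread, set $A_\es=O$. For $\gs\neq\es$, set $j_\gs=j_{\beta_{s_\gs}}$ and $A_\gs=j_\gs[O]+N_\gs$. Let~$p$ be a vertex of sort~$i$ in an edge~$\rho$, and put $s=s_\rho=\pi_p^\rho(s_p)$. Formula~\eqref{Eq:Psi} makes sense for every $f\in A_p$. For $z\in O$, writing $e=r_s$, we get
\[
\psi_s(j_p(z))(R,r,t_0,t_1)=\iota_e^i(j_{e_i}(z))=j_{b(e)}(z)\,.
\]
Thus $\psi_s\circ j_p=j_\rho$, and the~$A_\gs$ form a commutative diagram~$\vec A$ of unital \fring s. By Lemma~\ref{L:Ring}, $\Idrc\vec A$ is isomorphic to the diagram of the~$E_\gs$. By Lemma~\ref{L:Cond}(2), $D_\rr(\vS)\cong\Idrc\Cond\vec A$.
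\end{proof}

The implication (2)$\Rightarrow$(3) is trivial. In order to prove (3)$\Rightarrow$(1), we fix, for the rest of this section, a unital \fring~$A$ and a surjective lattice homomorphism $\mu\colon\Idrc A\to D_\rr(\vS)$.

Let $\gs\neq\es$ and let~$x$ be a point of the set on which~$N_\gs$ lives. By Lemma~\ref{L:Point}, $x$ determines a quotient of~$A$ which is a totally ordered domain. The image of $a\in A$ is strictly positive there if{f} $x\in\coz(\mu\seq{a^+})_\gs$. Statements valid in that domain, or in its field of fractions, are said to hold \emph{at~$x$}.

For $\xi<\go_1$, choose $\zeta_\xi\in A^+$ such that $\mu\seq{\zeta_\xi}$ is the constant family with value~$\gamma_\xi$. If $\xi<\eta$, then each component~$c$ of $\mu\seq{(\zeta_\eta-\zeta_\xi)^+}$ satisfies $\gamma_\eta\leq\gamma_\xi\vee c$. As~$c$ is comparable with~$\gamma_\xi$, we get $c>\gamma_\xi$. Therefore,
\begin{equation}\label{Eq:Zeta}
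0<\zeta_\xi<\zeta_\eta\quad\text{at every point, whenever }\xi<\eta<\go_1\,.
\end{equation}
For each vertex~$p$, choose $g_p,h_p\in A^+$ with $\mu\seq{g_p}=[\eps(1-t)]^{(p)}$ and $\mu\seq{h_p}=[\eps t]^{(p)}$. For $y\in3^{S_p}$, set
\begin{align*}
U_{p,\xi}(y)&=\setm{t\in I}{h_p<\zeta_\xi g_p\text{ at }(y,t)}\,,\\
U'_{p,\xi}(y)&=\setm{t\in I}{h_p>\zeta_\xi g_p\text{ at }(y,t)}\,,
\end{align*}
where $(y,t)$ is viewed as a point for~$N_p$. These are disjoint, relatively open, semialgebraic subsets of~$I$. The first one contains~$0$ and omits~$1$. Hence $m_{p,\xi}(y)=\min(I\setminus U_{p,\xi}(y))$ exists and is positive.

\begin{lemma}\label{L:Cuts}
Let~$p$ be a vertex.
\begin{enumerater}
\item For each~$y$, the sequence $(m_{p,\xi}(y)\mid\xi<\go_1)$ is strictly increasing, so it defines a long cut~$C_p(y)$.
\item Each $U_{p,\xi}(y)$ is disjoint from a nonempty final segment of~$C_p(y)$.
\item The map $y\mapsto C_p(y)$ depends on only finitely many coordinates.
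\end{enumerater}
\end{lemma}

\begin{proof}
We drop~$p$ from the notation, and also~$y$ in the first two items.

\emph{Ad}~(1). Let $\xi<\eta$. At each point $(y,t)$ we have $g+h>0$. So, by~\eqref{Eq:Zeta}, $h\leq\zeta_\xi g$ implies $h<\zeta_\eta g$ there. That is, $I\setminus U'_\xi\subseteq U_\eta$. The closure of~$U_\xi$ is therefore contained in~$U_\eta$. Hence $[0,m_\xi]\subseteq U_\eta$, and $m_\xi<m_\eta$.

\emph{Ad}~(2). Being a finite union of intervals, $U_\xi$ either contains or misses a nonempty final segment of~$C$. It contains no~$m_\eta$ with $\eta>\xi$, because $U_\xi\subseteq U_\eta$.

\emph{Ad}~(3). Each map $y\mapsto m_\xi(y)$ depends only on the coordinates in a finite set $Y_\xi\subseteq S_p$. There are an uncountable $X\subseteq\go_1$ and a finite set~$Y$ with $Y_\xi\cap Y_\eta=Y$ for distinct $\xi,\eta\in X$. Let~$y$ and~$y'$ agree on~$Y$, and let $\xi<\eta$ in~$X$. Some~$y''$ agrees with~$y$ on~$Y_\xi$ and with~$y'$ on~$Y_\eta$. Then $m_\xi(y)=m_\xi(y'')<m_\eta(y'')=m_\eta(y')$. Hence $C(y)\subseteq C(y')$, and equality follows by symmetry.
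\end{proof}

Using Lemma~\ref{L:Color}, let~$\chi_p(y)$ be the least color of~$C_p(y)$. The map $\chi_p\colon3^{S_p}\to3$ depends on only finitely many coordinates. Choose a support~$F_{p,\xi}$ of $\mu\seq{(\zeta_\xi g_p-h_p)^+}$, and set
\[
\Bad(p)=\setm{q}{q\in F_{p,\xi}\text{ for all but countably many }\xi}\,.
\]
Every countable subset of~$\Bad(p)$ is contained in some~$F_{p,\xi}$. So~$\Bad(p)$ is finite.

\begin{lemma}\label{L:Dict}
Let $\rho=\set{p_0,p_1}$ be an edge, with~$p_i$ of sort~$i$, such that $p_0\notin\Bad(p_1)$ and $p_1\notin\Bad(p_0)$. Then there is $s\in S_\rho$ such that $\chi_{p_i}(y\circ\pi_{p_i}^\rho)=y_s$ for all $y\in3^{S_\rho}$ and $i\in\set{0,1}$.
\end{lemma}

\begin{proof}
Write $S=S_\rho$, $\pi_i=\pi_{p_i}^\rho$, and $\chi_i(y)=\chi_{p_i}(y\circ\pi_i)$. We first prove that
\begin{equation}\label{Eq:Pair}
(\chi_0(y^0),\chi_1(y^1))\in\setm{(y^0_s,y^1_s)}{s\in S}\quad\text{for all }y^0,y^1\in3^S\,.
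\end{equation}
Denote by~$R$ the set on the right, let $r\in R^S$ have components $y^0,y^1$, and set $C_i=C_{p_i}(y^i\circ\pi_i)$. We consider the points $(R,r,t_0,t_1)$ with $t_i\in C_i$, abbreviated $(t_0,t_1)$. As $t_i<1$, we have $g_{p_i}>0$ at each of them, so $q_i=h_{p_i}/g_{p_i}$ is defined there. By assumption, the sets $X_i=\setm{\xi}{p_{1-i}\notin F_{p_i,\xi}}$ are uncountable. By~\eqref{Eq:Supp} and~\eqref{Eq:Psi}, for $\xi\in X_i$,
\begin{equation}\label{Eq:Level}
q_i<\zeta_\xi\text{ at }(t_0,t_1)\iff t_i\in U_{p_i,\xi}(y^i\circ\pi_i)\,.
\end{equation}
Fix $t_0\in C_0$. Choose $\xi\in X_0$ with $t_0<m_{p_0,\xi}(y^0\circ\pi_0)$, and then $\eta\in X_1$ with $\eta>\xi$. By~\eqref{Eq:Zeta}, \eqref{Eq:Level}, and Lemma~\ref{L:Cuts}(2), for all large enough $t_1\in C_1$ we have
\[
q_0<\zeta_\xi<\zeta_\eta\leq q_1\quad\text{at }(t_0,t_1)\,.
\]
Symmetrically, for each $t_1\in C_1$, we have $q_1<q_0$ at $(t_0,t_1)$ for all large enough $t_0\in C_0$. So the statement $q_0<q_1$ takes both truth values on every product of cofinal subsets of~$C_0$ and~$C_1$.

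That statement holds exactly at those of our points that lie in
\[
\coz\bigl(\mu\seq{(h_{p_1}g_{p_0}-h_{p_0}g_{p_1})^+}\bigr)_\rho\,.
\]
By the definition of~$W(S)$, it is thus equivalent to the non-vanishing of an $R$-function. Now Lemma~\ref{L:Orth} gives~\eqref{Eq:Pair}.

Taking $y^0=y^1$ in~\eqref{Eq:Pair}, we see that $\chi_0=\chi_1$; call this map~$\chi$. Set
\[
\cU=\setm{y^{-1}\set{\chi(y)}}{y\in3^S}\,.
\]
By~\eqref{Eq:Pair}, any two members of~$\cU$ meet. Every partition of~$S$ into three, possibly empty, pieces has a piece in~$\cU$. As in Galvin and Horn~\cite{GH}, this makes~$\cU$ an ultrafilter. Indeed, $\cU$ contains exactly one of any two complementary sets, and so it is upward closed. For $Y,Y'\in\cU$, the only piece of the partition $(Y\cap Y',\,Y\setminus Y',\,S\setminus Y)$ that can lie in~$\cU$ is the first.

Finally, $\chi$ depends only on the coordinates in a finite set~$Y$. If~$y$ is the characteristic function of $S\setminus Y$, then $\chi(y)=\chi(0)=0$, so $Y\in\cU$. Hence~$\cU$ is generated by a singleton~$\set{s}$, and $\chi(y)=y_s$ for all~$y$.
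\end{proof}

\begin{proof}[End of the proof of Theorem~\textup{\ref{T:real}}]
Let $v\geq w$ in~$P$. As the sets~$\Bad(p)$ are finite, for all but countably many $\beta<\go_1$ the edge $\set{(0,v,\alpha),(1,w,\beta)}$ satisfies the assumptions of Lemma~\ref{L:Dict} for all but finitely many $\alpha<\go$.

Take first $v=w$. We find that, for all but countably many~$\beta$, the map $\chi_{(1,v,\beta)}$ is a coordinate projection and is the eventual value of the sequence $(\chi_{(0,v,\alpha)}\mid\alpha<\go)$. Let $s_v\in S_v$ be the corresponding coordinate; it does not depend on~$\beta$.

Now let $v>w$. Choose~$\beta$, then~$\alpha$, so that Lemma~\ref{L:Dict} applies to the edge above, $\chi_{(1,w,\beta)}$ is the projection on~$s_w$, and $\chi_{(0,v,\alpha)}$ is the projection on~$s_v$. The lemma yields $\pi_{v,w}(s_v)=s_w$. So $(s_v)$ is a thread.
\end{proof}

\section{Universality and its consequences}\label{S:Conseq}

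\begin{proof}[Proof of the Main Theorem]
With~$\vS(M)$ as in Lemma~\ref{L:Systems}, set $\Delta_\ell(M)=D_\ell(\vS(M))$ and $\Delta_\rr(M)=D_\rr(\vS(M))$. Items~(2) and~(3) follow from Theorems~\ref{T:ell} and~\ref{T:real} by Stone duality.

An embedding of systems gives injections $S_\gs\to S'_\gs$. Restriction along them maps~$T'_\gs$ onto~$T_\gs$, $3^{S'_\gs}$ onto~$3^{S_\gs}$, and~$R^{S'_\gs}$ onto~$R^{S_\gs}$. We get embeddings $B_\gs\to B'_\gs$ and $N_\gs\to N'_\gs$. They send~$G_{\gs,s}$ into~$G'_{\gs,s}$, they commute with the~$f_\gs^\rho$ and the~$\psi_s$, and they induce embeddings of the associated lattices. Every function involved is built from finitely many coordinates, so directed colimits are preserved at each face. Hence Lemma~\ref{L:Cond}(3) applies. The passage to eventually constant sequences also preserves embeddings and directed colimits.

Each of the lattices $\Idlc B_\gs$, $D_\gs$, $E_\gs$ is isomorphic to some~$\Idlc G$ or some~$\Idrc A$. Complete normality thus follows from Lemma~\ref{L:Cond}(1). Each of them has at most $\card M+\aleph_1$ elements, $\Sigma_d$ has $\card M+\aleph_d$ vertices, and distinct vertices~$p$ give distinct nonzero elements~$a^{(p)}$. This proves~(1).
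\end{proof}

\begin{remark}
By Theorem~\ref{T:ell}, the functor~$\Delta_\ell$ works for every isomorphism-closed class of Cevian lattices that contains~$\Idlc H$ for all Archimedean~$H$ with order-unit. By~\cite{Ceva}, this includes the lattices of principal convex $\ell$-subgroups of arbitrary, not necessarily Abelian, \lgrp s.
\end{remark}

From now on, ``representable'' may be read in either of two ways: as ``\lrep'', with $\Delta=\Delta_\ell$ and $d=2$, or as ``\rrep'', with $\Delta=\Delta_\rr$ and $d=1$. The non-representable lattices obtained below are not even homomorphic images of representable ones. For a nonempty subset~$X$ of a structure~$M$, we identify~$\Delta(X)$ with a sublattice of~$\Delta(M)$.

\begin{corollary}\label{C:CH}
There is an explicitly defined lattice of cardinality~$\aleph_2$ which, provably in ZFC, is representable if{f} $2^{\aleph_0}>\aleph_1$.
\end{corollary}

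\begin{proof}
Let~$\cC$ be the class of all $(M,U)$, with $U\subseteq M$, that carry a binary relation under which distinct elements of~$M$ are related to distinct subsets of~$U$. This class is projective. Take $\Delta(\go_2,\go)$.
\end{proof}

\begin{corollary}\label{C:Equiv}
For every regular cardinal $\kappa\geq\aleph_d$, there are $\scL_{\infty,\kappa}$-equivalent lattices of cardinality~$\kappa$, exactly one of which is representable. For $d=2$, that one is represented by an Archimedean \lgrp\ with order-unit.
\end{corollary}

\begin{proof}
By a result of Morley (see Nadel and Stavi~\cite{NS}), there are non-isomorphic $\scL_{\infty,\kappa}$-equivalent structures~$M_0$ and~$M_1$ of cardinality~$\kappa$. Code a pair of structures as their disjoint union, with a predicate for the first part. The pairs of isomorphic structures form a projective class, which contains $M=(M_0,M_0)$ and omits $M'=(M_0,M_1)$.

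There is a back-and-forth system between~$M$ and~$M'$ in which partial isomorphisms can be extended over any set of fewer than~$\kappa$ elements. Apply~$\Delta$ to its nonempty members. Any set of fewer than~$\kappa$ elements of~$\Delta(M)$ lies in some~$\Delta(X)$ with $\card X<\kappa$, and similarly for~$M'$. So we obtain a system of the same kind between~$\Delta(M)$ and~$\Delta(M')$.
\end{proof}

\begin{corollary}\label{C:Sharp}
In the Main Theorem, $\aleph_2$ cannot be replaced by~$\aleph_1$, nor~$\aleph_1$ by~$\aleph_0$, even if complete normality of the values is not required.
\end{corollary}

\begin{proof}
By~\cite{PW2}, a bounded distributive lattice with at most~$\aleph_1$ elements is \lrep\ if{f} it is completely normal and has countably based differences. This is an $\scL_{\go_1,\go_1}$ condition. A functor~$\Delta_\ell$ with the bound~$\aleph_1$ would contradict it, by the proof of Corollary~\ref{C:Equiv} with $\kappa=\aleph_1$.

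By~\cite{RAlg}, a countable bounded distributive lattice is \rrep\ if{f} it is completely normal. A functor~$\Delta_\rr$ with the bound~$\aleph_0$ would thus force~$\cC$ to be closed under unions of $\go$-chains of countable structures. The projective class of all finite sets is not.
\end{proof}

For a regular cardinal $\gl>\aleph_d$, denote by $[Y]^{<\gl}$ the set of all subsets of~$Y$ with fewer than~$\gl$ elements. For closed unbounded (\emph{club}) and stationary subsets of $[Y]^{<\gl}$, see Jech \cite[Chapter~8]{Jech}.

\begin{lemma}\label{L:Club}
Let $\gl>\aleph_d$ be regular and let $\card M\geq\gl$. The substructures of~$M$ outside~$\cC$ form a stationary subset of $[M]^{<\gl}$ if{f} the non-representable $0,1$-sublattices of~$\Delta(M)$ form a stationary subset of $[\Delta(M)]^{<\gl}$.
\end{lemma}

\begin{proof}
Let~$Y$ be the disjoint union of~$M$ and~$\Delta(M)$. Consider the sets $X\in[Y]^{<\gl}$ that meet~$M$ and satisfy $X\cap\Delta(M)=\Delta(X\cap M)$. They form a club, because~$\Delta$ preserves directed unions and $\card\Delta(X\cap M)<\gl$. On that club, $X\cap M\in\cC$ if{f} $X\cap\Delta(M)$ is representable. Now use Menas' Theorem: for $Y'\subseteq Y$, a subset of $[Y']^{<\gl}$ is stationary if{f} its preimage under $X\mapsto X\cap Y'$ is stationary in $[Y]^{<\gl}$.
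\end{proof}

\begin{corollary}\label{C:Incomp}
For every cardinal $\kappa>\aleph_d$, there is a non-representable lattice~$D$ of cardinality~$\kappa$ such that, whenever $\aleph_d\leq\nu<\kappa$, the set $[D]^{<\nu^+}$ contains a club of representable sublattices.
\end{corollary}

\begin{proof}
The chains~$M$ that admit a one-to-one map into $\setm{x}{x<a}$, for some $a\in M$, form a projective class. It omits~$\kappa$, and it contains every subset of~$\kappa$ of cardinality~$\nu$ that includes $\nu+1$. Take $D=\Delta(\kappa)$ and apply Lemma~\ref{L:Club}.
\end{proof}

\begin{corollary}\label{C:Super}
The following are equivalent for a regular cardinal $\gl>\aleph_d$:
\begin{enumerater}
\item for every non-representable bounded distributive lattice~$D$ with $\card D\geq\gl$, the non-representable $0,1$-sublattices form a stationary subset of $[D]^{<\gl}$;
\item $\gl$ is supercompact.
\end{enumerater}
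\end{corollary}

\begin{proof}
(2)$\Rightarrow$(1). Let $j\colon V\to N$ witness that~$\gl$ is $(\card D)$-supercompact, and let~$C$ be a club in $[D]^{<\gl}$. Then $j[D]\in j(C)$. The sublattice~$j[D]$ of~$j(D)$ is not representable in~$N$, since a representation in~$N$ would also be one in~$V$. By elementarity, $C$ contains a non-representable sublattice.

(1)$\Rightarrow$(2). We use Magidor's criterion (\cite{Mag}; see \cite[Theorem~22.10]{Kan}). It states that~$\gl$ is supercompact if for every $\eta>\gl$ there are $\alpha<\gl$ and an elementary embedding $V_\alpha\to V_\eta$ that sends its critical point to~$\gl$.

Let~$\cC$ be the projective class of all binary relations $(M,E)$ in which, for some~$a$, some subset of $\setm{x}{x\mathrel{E}a}$ is not of the form $\setm{x}{x\mathrel{E}b}$. Given $\eta>\gl$, choose a limit ordinal $\theta>\eta$. Then $(V_\theta,\in)\notin\cC$. By~(1) and Lemma~\ref{L:Club}, there is an elementary substructure $X\notin\cC$ of~$V_\theta$ such that $\card X<\gl$, $\set{\gl,\eta}\subseteq X$, and $X\cap\gl$ is an ordinal.

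The transitive collapse of~$X$ contains all subsets of each of its members, so it computes the cumulative hierarchy correctly. Let $\alpha<\gl$ be the image of~$\eta$ under the collapse. The inverse of the collapse restricts to an elementary embedding $V_\alpha\to V_\eta$. Its critical point is $X\cap\gl$, which it sends to~$\gl$.
\end{proof}

\end{document}
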